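\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Sharp gradient estimates]{Sharp gradient estimates for minimal graphs of dimension two in any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the height of a two dimensional minimal graph of arbitrary codimension controls its gradient. Finn's exponential estimate persists if the vector formed by all components but one is bounded by the radius of the disc, and it fails under any larger bound. For the total height the threshold is $1.5088\ldots$ times the radius. The area always controls the gradient, at the optimal exponential rate $\pi/8$.
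\end{abstract}
\maketitle

\section{Introduction}

This paper concerns interior a priori gradient estimates for the minimal surface system
\begin{equation}\label{mss}
\sum_{i,j=1}^{2}g^{ij}\partial_{ij}u=0,\qquad g=I+(Du)^{T}Du,
\end{equation}
where $u$ maps a disc $B_R\subset\mathbb{R}^2$ into $\mathbb{R}^m$ and $m$ is arbitrary. The system says that the graph $\Sigma=\{(x,u(x))\}$ is a minimal surface in $\mathbb{R}^2\times\mathbb{R}^m$. For $m=1$ the gradient is bounded by an exponential of the height. We find exactly how large the additional components may be for this to remain true.

\begin{theorem}\label{T1}
Let $u=(v,w)$ be a smooth solution to \eqref{mss} on $B_R$, with $v\in\mathbb{R}$ and $w\in\mathbb{R}^{m-1}$. Suppose that $|w|\le\kappa R$. If $\kappa\le1$, then
\begin{equation}\label{E1}
|Du(0)|\le C\exp\Big[C\osc_{B_R}v/R\Big].
\end{equation}
If $\kappa<1$, then with $H=(\max_{B_R}v-v(0))/R$ we also have
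\begin{equation}\label{E2}
|Du(0)|\le C(\kappa)(1+H)\exp\Big[\frac{\pi H}{2\sqrt{1-\kappa^2}}\Big].
\end{equation}
If $\kappa>1$ and $m\ge2$, no estimate holds: there is a uniformly bounded sequence of such solutions with $\min_{B_R}|Du|\to\infty$.
\end{theorem}

In codimension one, the exponential estimate and its optimality go back to Finn [F], and Bombieri, De Giorgi and Miranda [BDM] proved the estimate in all dimensions. In higher codimension, Wang [W] obtained a gradient bound for area decreasing maps. Wan [Wa] gave a maximum principle proof, and so did Dimler [D] when all components but one are small. These three results assume a constraint on $Du$ itself. Without such a constraint, small perturbation theory [S] applies when every component is sufficiently small. Warren and Yuan [WY] proved exponential estimates for two dimensional minimal \emph{Lagrangian} graphs of any height.

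Gregori [G] obtained gradient bounds for two dimensional graphs of any codimension. We know them through the account in [WY], where they are described as bounds in terms of the height, doubly exponential in the Lagrangian case. By the last part of Theorem \ref{T1}, any bound that is valid for all minimal graphs must involve more than the height.

Our second result identifies the obstruction. Let $S=\{(\xi,\eta):|\xi|<1\}$. We call a harmonic map $Y:S\to\mathbb{R}^m$ a \emph{minimal strip} if
\begin{equation}\label{strip}
|Y_\eta|^2=1+|Y_\xi|^2,\qquad Y_\xi\cdot Y_\eta=0,
\end{equation}
that is, if $(\xi,Y)$ is a conformal minimal immersion. Set
\[
M_*=\min_{a>0}\,a\cosh(1/a)=1.5088\ldots.
\]
This is the least radius of two equal coaxial circles, at distance two, that bound a catenoid.

\begin{theorem}\label{T2}
\textup{(i)} Let $K\subset\mathbb{R}^m$ be compact. Then $|Du(0)|$ is bounded over all smooth solutions $u:B_1\to K$ to \eqref{mss} if and only if no minimal strip takes its values in $K$.

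\textup{(ii)} If $u$ is a smooth solution on $B_R$ with $|u|\le MR$ and $M<M_*$, then
\begin{equation}\label{E3}
|Du(0)|\le\exp\Big[\frac{C}{\sqrt{M_*-M}}\Big].
\end{equation}
For $M=M_*$ and $m\ge2$ there are such solutions with $\min_{B_R}|Du|\to\infty$.
\end{theorem}

Beyond these thresholds, the area or the total variation supplies the missing control.

\begin{theorem}\label{T3}
Let $u$ be a smooth solution to \eqref{mss} on $B_R$, and let $A$ be the area of its graph. Then
\begin{align}
|Du(0)|&\le C\exp\Big[\frac{\pi A}{8R^2}\Big],\label{E4}\\
|Du(0)|&\le C\Big(1+\max_{B_R}\frac{|u|}{R}\Big)\exp\Big[\frac{\pi}{8R^2}\int_{B_R}|Du|\,dx\Big].\label{E5}
\end{align}
In neither estimate can $\pi/8$ be decreased.
\end{theorem}

We outline the arguments. Following Heinz [H], we regard the projection of $\Sigma$ as a harmonic homeomorphism between discs. The monotonicity of its boundary values shows that a slope of order $e^{\pi\ell/2}$ forces $\Sigma$ to contain an almost vertical strip of conformal length $2\ell$ over a diameter. This is a quantitative form, in any codimension, of the straight line lemma of Jenkins and Serrin [JS]. Every estimate above is then a bound on $\ell$. When $|w|\le R$, the Schwarz lemma for $w$ forces $v$ to advance along the strip. When $|w|$ may exceed $R$, the strip can turn around and close up, and graphs can wind around it arbitrarily often. The constant $M_*$ comes from a differential inequality for an average of $|u|^2$, in the spirit of Osserman and Schiffer [OS].

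Our positive results are confined to dimension two. The counterexamples extend to all dimensions $n\ge2$ by adding idle variables. For $n\ge3$ the gradient can become unbounded while both height and area stay bounded, as the examples of Wang and Yuan [WdY] and of Mooney and Savin [MS] show. We make no progress here on the regularity of such solutions. Thresholds of another kind, relating height to volume growth, were found recently by Colding and Minicozzi [CM].

\textbf{Notation.} $B_R$ is the closed disc of radius $R$ about $0$, and a smooth solution on $B_R$ is one defined in a neighborhood of $B_R$. The norm $|Du|$ is the operator norm. Points of $\mathbb{R}^2\times\mathbb{R}^m$ are written $(x,y)$, with $x=(x_1,x_2)$. The subscripts $\xi,\eta$ denote derivatives. The constants $C$ are absolute, and $C(\kappa)$ depends only on $\kappa$. None of them depends on $m$.

\section{Preliminary inequalities}

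Replacing $u$ by $u(Rx)/R$, we take $R=1$ in the proofs of all the estimates. Let $\mathbb{D}=\{|z|<1\}$. By uniformization and Carath\'eodory's theorem, there is a homeomorphism
\[
X=(x,y):\overline{\mathbb{D}}\to\Sigma
\]
that is conformal in $\mathbb{D}$, such that $x$ preserves orientation and $x(0)=0$. Since $\Sigma$ is minimal, $X$ is harmonic. Let $\mu$ be the conformal factor at $z=0$, that is, the length of the derivative of $X$ there in any unit direction. The Poisson formula, applied to $x$, to $y$ or $w$, and to the nonnegative function $\max v-v$, gives
\begin{equation}\label{mu}
\mu\le2(1+\max|u|),\qquad \mu\le2(1+\max|w|+H).
\end{equation}

Rotate the $x$-plane so that $|\partial_2u(0)|=|Du(0)|$. Then $e_2$ is an eigenvector of $g(0)$, and $|\nabla_gx_2|=(1+|Du(0)|^2)^{-1/2}$ at the origin. Define $\delta$ and $\ell$ by
\[
\delta=|D_zx_2(0)|=\frac{\mu}{\sqrt{1+|Du(0)|^2}}=e^{-\pi\ell/2}.
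\]
In particular,
\begin{equation}\label{slope}
|Du(0)|\le\mu\,e^{\pi\ell/2}.
\end{equation}

\begin{proposition}\label{P}
There is an absolute constant $\ell_0>1$ with the following property. If $\ell\ge\ell_0$, then the interior of $\Sigma$ has conformal coordinates $(\xi,\eta)$, ranging over $S$ and extending continuously to $\overline S$, such that
\begin{equation}\label{close}
|x-(\xi,0)|\le Ce^{|\eta|-\ell}\qquad\text{on }\overline{S}.
\end{equation}
The point over the origin has coordinates $(\xi_0,0)$ with $|\xi_0|\le Ce^{-\ell}$, and the set $\{|z|<1/2\}$ lies in $\{|\eta|<1\}$. Moreover,
\begin{equation}\label{hopf}
\Big|\,|y_\eta|^2-|y_\xi|^2-1\Big|\le\frac{Ce^{|\eta|-\ell}}{(1-|\xi|)^2}\qquad\text{for }|\eta|\le\ell.
\end{equation}
\end{proposition}

\begin{proof}
Rotate $\mathbb{D}$ so that $x(e^{\pm i\beta})=(0,\pm1)$ for some $\beta\in(0,\pi)$. The function $b(t)=x_2(e^{it})$ increases on $I_+=(-\beta,\beta)$ and decreases on $I_-=(\beta,2\pi-\beta)$, and
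\begin{equation}\label{x1}
x_1(e^{it})=\pm\sqrt{1-b(t)^2}\qquad\text{on }I_\pm.
\end{equation}
By the Poisson formula, with integrals taken over a period,
\begin{equation}\label{moments}
\int b\,dt=0,\qquad\Big|\int b\cos t\,dt\Big|\le\pi\delta,\qquad\Big|\int b\sin t\,dt\Big|\le\pi\delta.
\end{equation}
The function $\cos t-\cos\beta$ has the same sign as the measure $db$. Integration by parts therefore gives
\begin{equation}\label{key}
\int|\cos t-\cos\beta|\,|db|=\int(\cos t-\cos\beta)\,db=\int b\sin t\,dt\le\pi\delta.
\end{equation}

We first show that $\beta\to\pi/2$ along any sequence of solutions with $\delta\to0$. Each $b$ has total variation $4$. By Helly's theorem we may pass to a subsequence along which $b$ converges pointwise and $\beta$ converges in $[0,\pi]$. We keep the same letters for the limits. By \eqref{key}, the limit $b$ equals a constant $c_\pm$ on $I_\pm$, where one of the two intervals may be empty. By \eqref{moments},
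\[
\beta c_++(\pi-\beta)c_-=0,\qquad(c_+-c_-)\sin\beta=0,
\]
so $b=0$ almost everywhere. By \eqref{x1}, the boundary values of $x_1$ converge to $\pm1$ on $I_\pm$. They have mean zero, and hence $\beta=\pi/2$.

We may thus choose $\ell_0$ so that $\pi/3\le\beta\le2\pi/3$ whenever $\ell\ge\ell_0$. Let $d(t)$ be the distance from $t$ to $\{\pm\beta\}$ modulo $2\pi$. Then \eqref{key} gives $\int d\,|db|\le C\delta$. Now let $c_+=b(0)$ and $c_-=b(\pi)$ be the values at the midpoints of $I_\pm$. We integrate $|db|$ from the midpoint to $t\in I_\pm$, noting that $d\ge d(t)$ on this interval, and then apply Fubini's theorem. This yields
\[
|b(t)-c_\pm|\le\frac{C\delta}{d(t)},\qquad\int_{I_\pm}|b-c_\pm|\,dt\le\int d\,|db|\le C\delta.
\]
By the second inequality and \eqref{moments}, both $\beta c_++(\pi-\beta)c_-$ and $c_+-c_-$ are $O(\delta)$. Hence $|c_\pm|\le C\delta$, and
\begin{equation}\label{b}
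|b(t)|\le C\delta/d(t).
\end{equation}

Let $\xi+i\eta$ be the conformal map of $\mathbb{D}$ onto $S$ with
\[
\eta=\frac2\pi\ln\frac{|z-e^{-i\beta}|}{|z-e^{i\beta}|},\qquad\xi=\pm1\ \text{ on }I_\pm.
\]
Then $\eta=0$ at $z=0$, and $|\eta|<\frac2\pi\ln3<1$ for $|z|<1/2$. On the unit circle we have $1/d(t)\le Ce^{\pi|\eta|/2}$. By \eqref{x1} and \eqref{b}, on $\partial S$,
\[
|x-(\xi,0)|\le2|b|\le C\min\{1,e^{\pi(|\eta|-\ell)/2}\}\le Ce^{-\ell}\cos\xi\cosh\eta.
\]
The left side is bounded and subharmonic in $S$. The right side is harmonic and tends to infinity with $|\eta|$. The maximum principle gives \eqref{close}. Evaluating \eqref{close} at $z=0$ gives the bound on $\xi_0$.

Finally, conformality says that $|y_\eta|^2-|y_\xi|^2=|x_\xi|^2-|x_\eta|^2$. By \eqref{close}, the first derivatives of the harmonic map $x-(\xi,0)$ are bounded by $Ce^{|\eta|-\ell}/(1-|\xi|)$. This proves \eqref{hopf}.
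\end{proof}

The next lemma is the harmonic Schwarz lemma on the center line of $S$, together with a stability statement for its case of equality.

\begin{lemma}\label{L1}
Let $w$ be a vector valued harmonic function on $S$, continuous on $\overline S$, with $|w|\le1$. Set $h(\eta)=w_\eta(0,\eta)$. Then $|h|\le1$. Further, there is an absolute constant $d_0\ge1$ such that, if $|h(\eta_1)|\ge1-\varepsilon$ with $0<\varepsilon<1$, then
\[
|h(\eta_1+d)|\le\frac12\qquad\text{for }\ d_0\le d\le\frac2\pi\ln\frac1\varepsilon-d_0.
\]
\end{lemma}

\begin{proof}
Put $\bar w(s)=\frac12[w(1,s)+w(-1,s)]$. The Poisson formula for the strip reads $w(0,\eta)=\frac12\int\sech\frac{\pi(s-\eta)}{2}\,\bar w(s)\,ds$. Hence
\[
h(\eta)=\int k(s-\eta)\bar w(s)\,ds,\qquad k(s)=\frac\pi4\sech\frac{\pi s}2\tanh\frac{\pi s}2.
\]
Since $\int|k|=1$, we get $|h|\le1$.

For the second claim take $\eta_1=0$. Let $e=h(0)/|h(0)|$ and $r(s)=\bar w(s)-\sgn(s)e$. Then $|r|^2\le2(1-\sgn(s)\,e\cdot\bar w)$, so
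\[
\int|k|\,|r|^2\,ds\le2(1-e\cdot h(0))\le2\varepsilon.
\]
We also have
\[
h(d)=\sech(\pi d/2)\,e+\int k(s-d)r(s)\,ds.
\]
As $|k|\le1/2$ and $|r|\le2$, the range $|s|\le1/8$ contributes at most $1/4$ to the last integral. For $|s|\ge1/8$ and $d\ge0$ we have $|k(s-d)|\le C\exp(\pi d/2)|k(s)|$. The Cauchy--Schwarz inequality for the probability measure $|k(s-d)|\,ds$ now gives
\[
|h(d)|\le\sech(\pi d/2)+\frac14+C\big[\varepsilon\exp(\pi d/2)\big]^{1/2}.
\]
In the stated range of $d$ this is at most $1/2$, provided $d_0$ is large.
\end{proof}

All the counterexamples come from tilting a minimal strip until it is a graph.

\begin{lemma}\label{L2}
Let $Y$ be a minimal strip and let $0<r<1$. Then
\[
u^{(r)}(x)=Y\Big(rx_1,\frac{rx_2}{\sqrt{1-r^2}}\Big)
\]
solves \eqref{mss} on $\{|x_1|<1/r\}$, and $|Du^{(r)}|\ge r/\sqrt{1-r^2}$ everywhere.
\end{lemma}

\begin{proof}
The graph has the harmonic parametrization $X=(\xi/r,\sqrt{1-r^2}\,\eta/r,Y)$. By \eqref{strip},
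\[
|X_\xi|^2=r^{-2}+|Y_\xi|^2=|X_\eta|^2,\qquad X_\xi\cdot X_\eta=0,
\]
so the graph is minimal. The lower bound follows from $|Y_\eta|\ge1$.
\end{proof}

We construct minimal strips by the Weierstrass representation. If $\psi$ is a holomorphic $\mathbb{C}^m$-valued function of $\tau=\eta+i\xi$ with $\sum_j\psi_j^2=1$, then
\begin{equation}\label{W}
Y=\re\int_0^\tau\psi
\end{equation}
satisfies \eqref{strip}, because $Y_\eta=\re\psi$ and $Y_\xi=-\im\psi$.

\section{Proof of Theorem 1.1}

By \eqref{mu} and \eqref{slope}, the two estimates reduce to upper bounds on $\ell$, and we may assume that $\ell$ is large. We work on the center line $\xi=0$ in the coordinates of Proposition \ref{P}, and write $h=w_\eta$ there. By \eqref{hopf},
\begin{equation}\label{speed}
v_\eta^2\ge1-|h|^2-Ce^{|\eta|-\ell}\qquad\text{for }|\eta|\le\ell.
\end{equation}

\textbf{Case $\kappa<1$.} Set $\alpha=\sqrt{1-\kappa^2}$. Lemma \ref{L1} gives $|h|\le\kappa$. By \eqref{speed}, on an interval $|\eta|\le\ell-C(\kappa)$ the derivative $v_\eta$ does not vanish, and
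\[
|v_\eta|\ge\alpha-C(\kappa)e^{|\eta|-\ell}.
\]
We integrate from $\eta=0$ in the direction in which $v$ increases. It follows that the nonnegative harmonic function $P=\max v-v$ satisfies $P(0,0)\ge\alpha\ell-C(\kappa)$. Since $H=P(\xi_0,0)$ and $|\xi_0|\le Ce^{-\ell}$, Harnack's inequality yields
\[
H\ge(1-Ce^{-\ell})P(0,0)\ge\alpha\ell-C(\kappa).
\]
Together with \eqref{mu} and \eqref{slope}, this proves \eqref{E2}.

\textbf{Case $\kappa=1$.} This case includes all $\kappa\le1$. For $|\eta|\le\ell/2$, inequality \eqref{speed} gives
\begin{equation}\label{speed2}
v_\eta^2\ge1-|h|^2-Ce^{-\ell/2}.
\end{equation}

Suppose first that $v_\eta$ vanishes at some $\eta_1$ with $|\eta_1|\le\ell/8$. Then $|h(\eta_1)|\ge1-Ce^{-\ell/2}$. By Lemma \ref{L1}, we have $|h|\le1/2$ on the interval
\[
\eta_1+d_0\le\eta\le\eta_1+\ell/\pi-C,
\]
which lies in $\{|\eta|\le\ell/2\}$. By \eqref{speed2}, $|v_\eta|\ge1/2$ on this interval. Therefore $\osc v\ge\ell/(2\pi)-C$.

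Suppose next that $v_\eta$ keeps one sign on $|\eta|\le\ell/8$. Let $\varepsilon_0=e^{-\pi d_0}$. By Lemma \ref{L1}, for each $\eta$ either $|h(\eta)|\le1-\varepsilon_0$ or $|h(\eta+d_0)|\le1/2$. For large $\ell$, \eqref{speed2} then gives
\[
|v_\eta(\eta)|+|v_\eta(\eta+d_0)|\ge\sqrt{\varepsilon_0/2}\qquad\text{for }-\ell/8\le\eta\le\ell/8-d_0.
\]
Integrating and using the monotonicity of $v$, we get $2\osc v\ge\sqrt{\varepsilon_0/2}\,(\ell/4-d_0)$.

In both situations $\ell\le C(1+\osc v)$, and \eqref{E1} follows.

\textbf{Case $\kappa>1$.} By Lemma \ref{L2}, it suffices to find a bounded minimal strip $Y=(v,w)$ in $\mathbb{R}^2$ with $|w|\le\kappa$. Let $\sn,\cn,\dn$ be the Jacobi elliptic functions of modulus $k=1/\kappa$, with quarter periods $\mathsf K$ and $i\mathsf K'$. Recall that $\mathsf K'>\pi/2$. In the strip $T=\{|\im s|<\mathsf K'\}$ the three functions are holomorphic, and $k\sn$ takes no real value of modulus at least $1$. We use \eqref{W} with
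\[
\psi(\tau)=\Big(\sn\frac{\pi\tau}2,\ \cn\frac{\pi\tau}2\Big).
\]

Since $\sn(s+2\mathsf K)=-\sn s$, the function $v$ is periodic in $\eta$. It is continuous on $\overline S$, and hence bounded.

To estimate $w$, put $\Phi(s)=k\int_0^s\cn$. From
\[
(\dn+ik\sn)'=ik\cn\,(\dn+ik\sn),\qquad\dn^2+k^2\sn^2=1,
\]
we obtain $e^{\pm i\Phi}=\dn\pm ik\sn$, and so $\sin\Phi=k\sn$. At a point of $T$ with $\re\Phi=\pm\pi/2$, the value $\sin\Phi$ would be real and of modulus at least $1$. There is no such point, and $\Phi(0)=0$, so $|\re\Phi|<\pi/2$ throughout $T$. Consequently
\[
|w|=\frac{2}{\pi k}\Big|\re\Phi\Big(\frac{\pi\tau}2\Big)\Big|<\kappa.
\]
Theorem \ref{T1} is proved.

\section{Proof of Theorem 1.2}

\textbf{Part (i).} If a minimal strip takes its values in $K$, then Lemma \ref{L2} with $r\to1$ gives solutions $B_1\to K$ with unbounded gradients at the origin.

Conversely, take solutions $B_1\to K$ with $|Du(0)|\to\infty$. By \eqref{mu} and \eqref{slope}, $\ell\to\infty$. We parametrize the graphs over $S$ as in Proposition \ref{P}. The maps $y$ are harmonic and uniformly bounded, so a subsequence converges in $C^1_{\rm loc}(S)$ to a harmonic map $Y:S\to K$. By \eqref{close}, the maps $x$ converge to $(\xi,0)$ in $C^1_{\rm loc}(S)$. The conformality relations pass to the limit and become \eqref{strip}.

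This argument also explains why no threshold appears in the Lagrangian case [WY]. There the limit $(\xi,0,Y)$ is Lagrangian, after rotating $y$ together with $x$. Thus $Y^1_\eta=0$, so $|Y^2_\eta|\ge1$ and $Y$ cannot be bounded.

\textbf{Part (ii).} Again we may assume that $\ell$ is large. Let
\[
\varphi(\eta)=\frac2\ell\cos^2\frac{\pi\eta}{\ell},\qquad N(\xi)=\int_{-\ell/2}^{\ell/2}|y|^2\varphi\,d\eta.
\]
On this interval $\int\varphi=1$ and $\int|\varphi''|\le C\ell^{-2}$, and both $\varphi$ and $\varphi'$ vanish at the endpoints. In particular $N\le M^2$. Since $y$ is harmonic,
\[
N''=2\int\big(|y_\xi|^2+|y_\eta|^2\big)\varphi\,d\eta-\int|y|^2\varphi''\,d\eta.
\]
For $|\xi|\le1-\ell^{-2}$ and $|\eta|\le\ell/2$, the right side of \eqref{hopf} is at most $C\ell^4e^{-\ell/2}\le C\ell^{-2}$. For such $\xi$ we conclude that
\begin{equation}\label{N}
N''\ge2\gamma^2+4\int|y_\xi|^2\varphi\,d\eta,\qquad\text{where }\gamma=1-C\ell^{-2}>0.
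\end{equation}
The Cauchy--Schwarz inequality gives $(N')^2\le4N\int|y_\xi|^2\varphi\,d\eta$.

Reversing $\xi$ if necessary, we assume $N'(0)\ge0$. Then $N$ and $N'$ are positive on $[\xi_1,\xi_2]=[\ell^{-2},1-\ell^{-2}]$. There \eqref{N} implies $N''\ge2\gamma^2+(N')^2/N$. In terms of $\rho=\sqrt N/\gamma$, this reads
\[
\rho\rho''\ge1+(\rho')^2,\qquad\rho'>0.
\]
It follows that $(1+(\rho')^2)/\rho^2$ is nondecreasing. With $a=\rho(\xi_1)$, we have $\rho>a$ and $\rho'\ge\sqrt{\rho^2/a^2-1}$ on $(\xi_1,\xi_2]$. Integrating, we find
\[
\rho(\xi_2)\ge a\cosh\frac{\xi_2-\xi_1}{a}\ge M_*(\xi_2-\xi_1).
\]
Therefore
\[
M\ge\gamma(1-2\ell^{-2})M_*\ge M_*-C\ell^{-2},
\]
that is, $\ell\le C/\sqrt{M_*-M}$. Now \eqref{E3} follows from \eqref{mu} and \eqref{slope}.

For $M=M_*$, choose $a$ with $a\cosh(1/a)=M_*$ and apply Lemma \ref{L2} to the universal cover of the catenoid,
\begin{equation}\label{cat}
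Y_*=a\cosh\frac\xi a\,\Big(\cos\frac\eta a,\ \sin\frac\eta a\Big).
\end{equation}
This is a minimal strip with $|Y_*|\le M_*$ on $S$. The resulting graphs are variants of Osserman's entire solution [O, \S5]. Theorem \ref{T2} is proved.

\section{Proof of Theorem 1.3}

Suppose that $\ell\ge\ell_0$. By \eqref{close}, for $|\eta|\le\ell$,
\[
\int_{-1}^1(\partial_\xi x_1)^2\,d\xi\ge\frac12\big[x_1(1,\eta)-x_1(-1,\eta)\big]^2\ge2-Ce^{|\eta|-\ell}.
\]
We integrate over $1\le|\eta|\le\ell$. The conformal invariance of the Dirichlet integral gives
\begin{equation}\label{energy}
\int_{\{|z|\ge1/2\}}|\nabla_gx_1|^2\,dv_g\ge4\ell-C.
\end{equation}
After enlarging $C$, this holds trivially for $\ell<\ell_0$ as well.

The area density $\frac12|D_zX|^2$ is subharmonic, so the part of $\Sigma$ with $|z|<1/2$ has area at least $\pi\mu^2/4$. Since $|\nabla_gx_1|\le1$, we obtain
\[
A\ge\frac{\pi\mu^2}4+4\ell-C.
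\]
By \eqref{slope},
\[
|Du(0)|\le C\mu\,e^{-\pi^2\mu^2/32}\,e^{\pi A/8}\le Ce^{\pi A/8},
\]
which is \eqref{E4}. Next, if $\lambda_1\ge\lambda_2$ are the singular values of $Du$, then
\[
|\nabla_gx_1|^2\sqrt{\det g}\le\frac{\sqrt{(1+\lambda_1^2)(1+\lambda_2^2)}}{1+\lambda_2^2}\le1+|Du|.
\]
So \eqref{energy} gives $4\ell\le\int_{B_1}|Du|\,dx+C$, and \eqref{E5} follows from \eqref{mu} and \eqref{slope}.

\textbf{Optimality of the rates.} We now let $\ell$ be a large parameter and set $\delta=e^{-\pi\ell/2}$. With $\tau=\eta+i\xi$, define
\[
q=\delta\cosh\frac{\pi\tau}2,\qquad\psi_1=\frac{2q(1+q)}{1+2q+2q^2},\qquad\psi_2=\frac{1+2q}{1+2q+2q^2}.
\]
We have $\re q>0$ on $S$, and the denominator has no zero with $\re q\ge0$. Also $\psi_1^2+\psi_2^2=1$. Let $(x_2,v)$ be the minimal strip \eqref{W}. The identity
\[
\frac2{\psi_1}=\frac{q}{1+q}+\frac{1+q}{q}
\]
shows that $\partial_\eta x_2=\re\psi_1>0$. Moreover,
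\begin{align*}
|\psi_1|+|\psi_2-1|&\le C|q|\le Ce^{-\pi(\ell-|\eta|)/2}&&\text{for }|\eta|\le\ell,\\
|\psi_1-1|+|\psi_2|&\le C/|q|\le Ce^{-\pi(|\eta|-\ell)/2}&&\text{for }|\eta|\ge\ell.
\end{align*}
Hence $|v|\le\ell+C$ and $|x_2|\ge|\eta|-\ell-C$. It follows that $(\xi,x_2,v)$ parametrizes a minimal graph over $\{|x_1|<1\}$. Its area element is $(1+|\im\psi|^2)\,d\xi\,d\eta$, and the part over the unit disc lies in $\{|\eta|\le\ell+C\}$.

We restrict this graph to $B_R$ with $R=1-1/\ell$. Then
\[
\frac1{R^2}\int_{B_R}|Dv|\,dx\le\frac A{R^2}\le4\ell+C,\qquad H\le\ell+C,
\]
whereas
\[
|Dv(0)|\ge\frac{\psi_2(0)}{\psi_1(0)}\ge\frac1{2\delta}=\frac12e^{\pi\ell/2}.
\]
Thus $\pi/8$ is optimal in \eqref{E4} and \eqref{E5} for $m=1$, and hence for every $m$. Theorem \ref{T3} is proved.

The same example recovers Finn's optimal rate $\pi/2$ in \eqref{E2} for $\kappa=0$. When $m\ge3$ and $\kappa>0$, the rate must be larger. Indeed, define $\alpha>0$ by $\sqrt{1-\alpha^2}=\kappa R/M_*$. With $Y_*$ as in \eqref{cat}, the map
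\[
\big(\xi,\ \alpha x_2,\ \alpha v,\ \sqrt{1-\alpha^2}\,Y_*\big)
\]
is conformal and harmonic. Over $B_R$ it is a graph with $|w|\le\kappa R$, $H\le\alpha\ell+C$ and $|Du(0)|\ge\frac12e^{\pi\ell/2}$. So the best rate in \eqref{E2} is at least $\frac\pi2(1-\kappa^2/M_*^2)^{-1/2}$. We do not know its exact value for $\kappa>0$, and we do not claim that the power of $M_*-M$ in \eqref{E3} is optimal.

\end{document}
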